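\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,stmaryrd}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary*}{Corollary}
\newtheorem*{remark}{Remark}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem*{thmd}{Theorem D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bN}{\mathbb N}
\newcommand{\llb}{\llbracket}
\newcommand{\rrb}{\rrbracket}
\newcommand{\con}{{\rm con}}
\newcommand{\res}{{\rm res}}
\newcommand{\den}{{\rm den}}
\newcommand{\spa}{{\rm sp}}
\renewcommand{\top}{{\rm top}}

\title{Ergodic theory on coded shift spaces with ambiguous generating sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
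Kucherenko, Schmoll and Wolf proved that a coded shift whose concatenation entropy exceeds its residual entropy has a unique measure of maximal entropy, given by an explicit product formula, provided that concatenations can be parsed in only one way. We show that this proviso cannot be deleted, even for prefix codes. We then prove the theorem, formula included, for every generating set, with the concatenation set replaced by the set of concatenations whose cuts have positive upper density. No sublinear bound on the number of cuts suffices. The result extends to potentials with the Bowen property. The main tool is a recoding theorem which removes the ambiguity of a generating set while keeping a prescribed measure. Finally, we construct a coded shift to which our theorem applies, although the earlier criteria fail for all of its generating sets.
\end{abstract}
\maketitle

\section{Introduction}

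\subsection{Motivation}
A coded shift, in the sense of Blanchard and Hansel \cite{BH}, is specified by a list of finite words. One would like to decide from this list whether there is only one measure of maximal entropy, and to write that measure down. Uniqueness criteria are due to Climenhaga and Thompson \cite{CT1,CT2}, Climenhaga \cite{Cl}, Pavlov \cite{Pa}, and Kucherenko, Schmoll and Wolf \cite{KSW}. The last of these also gives a formula for the measure. It assumes that a bi-infinite concatenation splits into generators in only one way, as do the subsequent papers \cite{He,KLW}.

Every coded shift has a generating set with this property \cite{BPR,FF}, but that does not dispose of the assumption. The criteria depend on the generating set, and the known constructions give no control over the measures carried by the new concatenation set; compare the discussion of coded shifts in \cite[Section 1]{Cl}. Ambiguity also appears as soon as one passes to a factor. In this paper we determine what remains true for arbitrary generating sets.

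\subsection{Main results}
A \emph{generating set} is a nonempty set $\cG$ of nonempty words over a finite alphabet $\cA$. We write $\cG^*$ for the set of finite concatenations of generators, including the empty word. A \emph{representation} of $x\in\cA^\bZ$ is a set $C\subset\bZ$, unbounded in both directions, such that $x[i,j)\in\cG$ for consecutive $i<j$ in $C$. Its elements are called \emph{cuts}. The concatenation set $X_\con=X_\con(\cG)$ consists of the points which have a representation. Its closure is the coded shift $X=X(\cG)$, and $X_\res=X\setminus X_\con$ is the residual set. We let $h_\con(X)$ and $h_\res(X)$ be the suprema of the entropies of the invariant measures carried by these two sets, with $\sup\emptyset=-\infty$.

We call $\cG$ \emph{uniquely representing} if no point has two representations. In that case, for nonempty $w\in\cG^*$, the $\cG$-cylinder $\llb w\rrb$ is the set of $x\in X_\con$ with $x[0,|w|)=w$ and with cuts at $0$ and $|w|$. An invariant measure $\mu$ is \emph{$\cG$-Bernoulli} if
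\[
\mu(\llb g_0\cdots g_k\rrb)=\frac1c\,p_{g_0}\cdots p_{g_k}\qquad(g_0,\dots,g_k\in\cG),
\]
where the $p_g$ are positive, $\sum_gp_g=1$, and $c=\sum_g|g|p_g<\infty$. The main theorem of \cite{KSW}, which is Theorem B there, states:
\begin{quote}
If $\cG$ is uniquely representing and $h_\con(X)>h_\res(X)$, then $X$ has a unique measure of maximal entropy, and this measure is $\cG$-Bernoulli with $p_g=\exp(-|g|h_\top(X))$.
\end{quote}

It is natural to hope that the first hypothesis can simply be dropped. Our first result disproves this. Recall that $\cG$ is a \emph{prefix code} if no generator is a proper prefix of another. Prefix codes are uniquely decipherable, that is, finite words have at most one factorization.

\begin{thma}
Let $d\in\bN\cup\{2^{\aleph_0}\}$ and let $\omega:\bN\to\bN$ satisfy $\omega(n)/n\to0$. There is a prefix code $\cG$ such that $X=X(\cG)$ has the following properties:
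\begin{enumerate}
\item[(i)] $h_\con(X)=\log2$ and $h_\res(X)=0$;
\item[(ii)] $X$ has exactly $d$ ergodic measures of maximal entropy, and none of them is fully supported or $\cG'$-Bernoulli for any $\cG'$;
\item[(iii)] for each of these measures, almost every point has a representation with at least $\omega(n)$ cuts in $[-n,n]$ for infinitely many $n$.
\end{enumerate}
\end{thma}

By (iii), a general theorem must ask for linearly many cuts. We show that this is enough. Define the \emph{dense set} and the \emph{sparse set} of $\cG$ by
\[
X_\den=\Big\{x:\ x\text{ has a representation $C$ with }\limsup_{n\to\infty}\tfrac1n|C\cap[-n,n]|>0\Big\}
\]
and $X_\spa=X\setminus X_\den$. For a continuous potential $\phi$, let $P_\den(\phi)$, $P_\spa(\phi)$, $P_\con(\phi)$ and $P_\res(\phi)$ be the suprema of $h_\sigma(\mu)+\int\phi\,d\mu$ over the invariant measures carried by the respective sets. For $\phi=0$ we write $h_\den(X)$ and $h_\spa(X)$.

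\begin{thmb}
Let $\cG$ be an arbitrary generating set and $X=X(\cG)$.
\begin{enumerate}
\item[(i)] If $h_\den(X)>h_\spa(X)$, then $X$ has a unique measure of maximal entropy $\mu_{\max}$. There is a uniquely representing $\cG'$ with $X(\cG')=X$ such that $\mu_{\max}$ is $\cG'$-Bernoulli with
\[
p_g=\exp(-|g|h_\top(X)),\qquad c=\sum_{g\in\cG'}|g|\exp(-|g|h_\top(X)).
\]
\item[(ii)] If $\phi$ has the Bowen property and $P_\den(\phi)>P_\spa(\phi)$, then $\phi$ has a unique equilibrium state $\mu_\phi$. There are a uniquely representing $\cG'$ with $X(\cG')=X$ and a constant $M$ such that for every $\cG'$-cylinder $\llb w\rrb$ and every $x\in[w]$,
\[
M^{-1}\le\frac{\mu_\phi(\llb w\rrb)}{\exp(S_{|w|}\phi(x)-|w|P_\top(\phi))}\le M.
\]
\end{enumerate}
If $\cG$ is uniquely representing, one can take $\cG'=\cG$.
\end{thmb}

For uniquely representing $\cG$ the set $X_\con\setminus X_\den$ is null for every invariant measure (Lemma \ref{lem:dense}). Hence (i) contains the theorem quoted above. Part (ii) contains the uniqueness theorem for equilibrium states in \cite[Section 6]{KSW}, without its assumptions that $\phi$ is hyperbolic and that the number of generators grows subexponentially.

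The criteria of \cite{CT1,CT2,Cl,Pa} for coded shifts concern the \emph{limit set} $X_{\lim}$. This is the subshift of points all of whose subwords occur inside generators.

\begin{corollary*}
Let $\phi$ have the Bowen property. The conclusion of Theorem B(ii), and that of Theorem B(i) when $\phi=0$, holds in each of the following cases:
\begin{enumerate}
\item[(a)] $P_\con(\phi)>P_\res(\phi)$ and every point has only finitely many representations;
\item[(b)] $P_\top(X_{\lim},\phi)<P_\top(X,\phi)$.
\end{enumerate}
Moreover, the conclusion of Theorem B(i) holds for every subshift factor $Y$ of $X$ with $h_\top(Y)>h_\spa(X)$.
\end{corollary*}

In case (b) uniqueness is already known from \cite{CT1,CT2}.

The main step towards Theorem B involves no potential and is valid for all ergodic measures.

\begin{thmc}
Let $\cG$ be an arbitrary generating set and let $\mu$ be an ergodic measure with $\mu(X_\den(\cG))=1$. Then there is a uniquely representing $\cG'$ with $X(\cG')\subset X(\cG)$ and $\mu(X_\con(\cG'))=1$.
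\end{thmc}

This is a counterpart, for a prescribed measure, of the theorem of Fiebig and Fiebig \cite{FF} and B\'eal, Perrin and Restivo \cite{BPR}. A related result is Buzzi's injective coding theorem for finite-to-one Bowen factors of Markov shifts \cite{Bu}. Here no assumption is made on the fibers of the coding. Theorem C also leads to an exact criterion (Theorem \ref{thm:eq} and Lemma \ref{lem:dense}): an ergodic measure of maximal entropy of $X$ is $\cG'$-Bernoulli for some generating set $\cG'$ of $X$ if and only if it is carried by the dense set of some generating set of $X$.

One may ask whether $\cG'$ can always be chosen to inherit the entropy gap, so that Theorem B would cover no new shift spaces. The answer is negative.

\begin{thmd}
There is a coded shift $X=X(\cG)$ with the following properties:
\begin{enumerate}
\item[(i)] $X_\spa(\cG)$ carries no invariant measure, so Theorem B applies to every potential with the Bowen property;
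\item[(ii)] for every uniquely representing $\cG'$ with $X(\cG')=X$, the residual entropy with respect to $\cG'$ equals $h_\top(X)$;
\item[(iii)] for every $\cG'$ with $X(\cG')=X$, the limit set of $\cG'$ is $X$.
\end{enumerate}
\end{thmd}

A variant of this construction answers a question from \cite{KLW}; see the remark at the end of the paper.

Section \ref{sec:prelim} fixes notation. Theorem A is proved in Section \ref{sec:flex} and Theorem C in Section \ref{sec:recode}. Section \ref{sec:eq} contains the proofs of Theorem B and the Corollary, and Section \ref{sec:example} that of Theorem D.

\section{Preliminaries}\label{sec:prelim}

All measures are Borel probability measures. We write $\sigma$ for the shift, $\cL(X)$ for the language of $X$, $\cL_n(X)$ for its words of length $n$, and $[w]=\{x\in X:x[0,|w|)=w\}$. The language of $X(\cG)$ consists of the subwords of the words in $\cG^*$. A continuous potential $\phi$ has the \emph{Bowen property} if
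\[
V=\sup\{|S_n\phi(x)-S_n\phi(y)|:\ n\ge1,\ x[0,n)=y[0,n)\}<\infty,
\]
where $S_n\phi=\sum_{j<n}\phi\circ\sigma^j$. H\"older potentials have this property. Equilibrium states exist by expansivity, and almost every ergodic component of an equilibrium state is an equilibrium state \cite{Wa}.

The sets $X_\con$ and $X_\den$ are invariant, and they are projections of Borel subsets of $X\times\{0,1\}^\bZ$. They are therefore universally measurable, and $P_\top=\max\{P_\den,P_\spa\}$. We use two results of Pavlov, both valid for arbitrary $\cG$ \cite[Lemma 4.1 and Theorem 1.1]{Pa}:
\begin{enumerate}
\item[(P1)] Every invariant measure on $X$ is carried by $X_\con\cup X_{\lim}$.
\item[(P2)] If $\sum_{g\in\cG}\exp(-|g|h_\top(X_{\lim}))<1$, then $h_\top(X)=h_\top(X_{\lim})$ and every measure of maximal entropy of $X$ is supported in $X_{\lim}$.
\end{enumerate}

\begin{lemma}\label{lem:dense}
An ergodic measure $\mu$ on $X$ is carried by $X_\den$ in each of the following cases:
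\begin{enumerate}
\item[(a)] almost every point has at least one and only finitely many representations;
\item[(b)] $\mu(X_{\lim})=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The set of points which have a representation containing $0$ has positive measure, since its translates cover $X_\con$. By the ergodic theorem, the union of all representations of a typical point has positive density. One of these finitely many representations thus has positive upper density.

(b) By (P1), $\mu(X_\con)=1$. Some word $u$ with $\mu([u])>0$ is not a subword of any generator. Every representation has a cut inside each occurrence of $u$.
\end{proof}

A \emph{chain} of $x\in\cA^\bZ$ is a set $C\subset\bZ$ such that $x[i,j)\in\cG^*$ for all $i<j$ in $C$. The pairs $(x,C)$, where $x\in X$ and $C$ is a chain of $x$, form a closed invariant subset $\Omega$ of $X\times\{0,1\}^\bZ$.

\begin{lemma}\label{lem:lift}
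If $\mu$ is ergodic and $\mu(X_\den)=1$, then $\mu$ is the projection of an ergodic measure $\nu$ on $\Omega$ with $\nu(0\in C)>0$.
\end{lemma}
\begin{proof}
Choose $x\in X_\den$ whose empirical measures over $[-n,n]$ converge to $\mu$, and a representation $C$ of $x$ with positive upper density. Some limit point of the empirical measures of $(x,C)$ gives positive mass to $\{0\in C\}$, and it projects to $\mu$. Almost all of its ergodic components project to $\mu$, and we take one of them which charges $\{0\in C\}$.
\end{proof}

\section{Flexibility of Ambiguous Generating Sets}\label{sec:flex}

In this section we prove Theorem A. We build a rank-one subshift whose typical points are threaded by infinitely many parallel representations, each of density zero. Entropy is then added by coloring the letters.

Fix a subshift $Q$ of zero entropy. If $d$ is finite, let $Q$ consist of $d$ fixed points. Otherwise let $Q$ be the shift of balanced binary sequences, which has continuum many ergodic measures.

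We define words $B_k$ of length $b_k$ over $\{o,a,p\}$, starting from $B_0=o$. Given $B_{k-1}$, choose an integer $t_k>t_{k-1}$, where $t_0=0$, and put $s_k=2^kt_k$ and $L_k=s_kb_{k-1}+t_k$. Since $L_k$ is linear in $t_k$ and $h_\top(Q)=0$, we can take $t_k$ so large that
\begin{equation}\label{eq:tk}
L_k\,2^{2b_{k-1}-t_k}\,|\cL_{L_k}(Q)|<2^{-k}.
\end{equation}
Next choose $m_k\ge2^k+2$ such that $\omega(n)\le n/(4L_k)$ for all $n\ge m_k$. Set
\[
G_k=B_{k-1}^{s_k},\qquad F_k=(pB_{k-1})^{(m_k-1)t_k},\qquad B_k=(G_ka^{t_k})^{m_k-1}G_kF_k.
\]
Then $B_k$ begins and ends with $o$, and it contains $q_k=m_ks_k+(m_k-1)t_k$ displayed copies of $B_{k-1}$. We have
\begin{equation}\label{eq:sizes}
|F_k|\ge L_k,\qquad b_k\le2m_kL_k,\qquad b_k\le(1+2^{1-k})q_kb_{k-1}.
\end{equation}
Let $\chi(w)$ be the number of letters $p$ in $w$ minus the number of letters $a$. By induction $\chi(B_k)=0$. Let $T$ be the subshift whose words are the subwords of the $B_k$.

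\begin{lemma}\label{lem:rankone}
The subshift $T$ has zero entropy and exactly two ergodic measures: the point mass at $a^\infty$, and a measure $\nu$ with $\nu([o])>0$ and $\nu([p])=\nu([a])$. If $x_0=o$, the origin lies in exactly one occurrence of each $B_k$. Let $\xi_k(x)\in\{1,\dots,q_k\}$ record which copy of $B_{k-1}$ in this occurrence contains the origin. Under $\nu(\,\cdot\mid[o])$ the $\xi_k$ are independent and uniformly distributed.
\end{lemma}
\begin{proof}
In $B_K$, $K\ge k$, the maximal runs of $a$ of length $t_k$ come in groups of $m_k-1$, one group for each displayed copy of $B_k$. Successive runs of one group start $L_k$ apart, and runs of different groups start more than $L_k$ apart. Hence $B_k$ occurs only where it is displayed, and $\xi_k$ is well defined.

Let $\nu$ be invariant with $\nu([o])>0$. Each value of $(\xi_1,\dots,\xi_k)$ defines a translate of the cylinder $[B_k]$, so all values have the same probability. It follows that almost surely the occurrences of $B_k$ containing the origin exhaust $\bZ$. Thus $(\xi_k)_k$ determines $x$, and $\nu(\,\cdot\mid[o])$ does not depend on $\nu$. Since distinct ergodic measures are mutually singular, at most one of them charges $[o]$. One does, because by \eqref{eq:sizes} the frequency $q_1\cdots q_k/b_k$ of $o$ in $B_k$ stays bounded away from zero.

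The first return map to $[o]$ acts on $(\xi_k)_k$ as an odometer, so $h_\sigma(\nu)=0$. The ergodic theorem and $\chi(B_k)=0$ give $\nu([p])=\nu([a])$. Finally, $p$ is always followed by $o$, so an invariant measure which does not charge $[o]$ sits at $a^\infty$.
\end{proof}

Number the positions of $B_k$ from $0$. The \emph{sites} of $B_k$ are the positions
\[
\sum_{l=1}^k(i_lL_l+j_lb_{l-1}),\qquad 0\le i_l<m_l,\quad 0\le j_l<s_l.
\]
They are the letters $o$ which lie in a copy of $G_l$ at every level $l\le k$. The sites with given $j_1,\dots,j_k$ form a \emph{thread} of $B_k$. To pass from a site to the next site of its thread, take the least $l$ with $i_l<m_l-1$, increase $i_l$ by one, and reset $i_1,\dots,i_{l-1}$ to zero. We call this a \emph{step of level $l$}. Its length
\[
D_l=L_l-\sum_{l'<l}(m_{l'}-1)L_{l'}\in(L_l-b_{l-1},L_l]
\]
depends only on $l$. Let $\cC_l$ be the set of words read along steps of level $l$, and let $\cC=\bigcup_l\cC_l$.

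A word $w\in\cC_l$ has the form
\[
w=u\,B_{l-1}^{s_l-1-j_l}\,a^{t_l}\,B_{l-1}^{j_l}\,u',
\]
where $u$ is a suffix and $u'$ a prefix of $B_{l-1}$. It is determined by $j_1,\dots,j_l$. Therefore
\begin{equation}\label{eq:Cl}
|\cC_l|\le s_1\cdots s_l\le L_l\qquad\text{and}\qquad\chi(w)\le2b_{l-1}-t_l.
\end{equation}

\begin{lemma}\label{lem:threads}
The set $\cC$ is a prefix code. For $\nu$-almost every $x$ there is a $\cC$-representation of $x$ with at least $\omega(2b_k)$ cuts in $[-2b_k,2b_k]$ for all large $k$.
\end{lemma}
\begin{proof}
The words of $\cC_l$ have the common length $D_l$, which increases with $l$, and they all contain $a^{t_l}$. A word of $\cC_k$ with $k>l$ starts at a site with $i_l=m_l-1$, that is, in the last $G_l$ of a copy of $B_l$. Since $|F_l|\ge L_l\ge D_l$, its first $D_l$ letters lie in $G_lF_l$. This word does not contain $a^{t_l}$. So $\cC$ is a prefix code.

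Consider the event that $x_0=o$ and that, for every $k$, the origin lies in a copy of $G_k$ which is neither the first nor the last of its $B_k$. By Lemma \ref{lem:rankone} its measure is
\[
\nu([o])\prod_k\frac{(m_k-2)s_k}{q_k}\ge\nu([o])\prod_k\frac{1-2/m_k}{1+2^{-k}}>0.
\]
On this event the origin is a site of each $B_k$ containing it. Its thread in $B_k$ consists of consecutive sites of its thread in $B_{k+1}$, and the latter has further sites on both sides. The union of these threads is a $\cC$-representation with at least $m_k$ cuts in $[-b_k,b_k]$. By ergodicity almost every point is a translate of such a point. Finally, $\omega(2b_k)\le b_k/(2L_k)\le m_k$ by \eqref{eq:sizes}.
\end{proof}

\begin{proof}[Proof of Theorem A]
Give the letter $o$ two colors, $p$ four colors, and $a$ one color. A word $w$ then has $2^{|w|+\chi(w)}$ colorings. Let $Z$ be the product of $Q$ with the subshift of all colorings of points of $T$. Let $\cG$ consist of the words of $Z$ whose underlying word in $T$ belongs to $\cC$. This is a prefix code. Every word of $\cC_k$ contains $B_{k-1}$, so $X_{\lim}=Z$.

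Let $\lambda$ be ergodic on $Z$. Since $T\times Q$ has zero entropy, the entropy of $\lambda$ is that of the colors conditioned on the factor $T\times Q$. It is zero if $\lambda$ projects to $a^\infty$. If $\lambda$ projects to $\nu$, then
\[
h_\sigma(\lambda)\le\nu([o])\log2+\nu([p])\log4=\log2,
\]
with equality exactly when the colors are conditionally independent and uniform. Hence $h_\top(Z)=\log2$. The ergodic measures of maximal entropy of $Z$ correspond bijectively to the ergodic measures on $T\times Q$ which project to $\nu$, and there are $d$ of these.

By \eqref{eq:tk} and \eqref{eq:Cl},
\[
\sum_{g\in\cG}2^{-|g|}=\sum_k\sum_{w\in\cC_k}2^{\chi(w)}|\cL_{D_k}(Q)|<1.
\]
So by (P2) the shifts $X$ and $Z$ have the same measures of maximal entropy. By Lemma \ref{lem:threads} these are carried by $X_\con$ and satisfy (iii).

An ergodic measure carried by $X_\res$ is supported in $Z$ by (P1). By Lemma \ref{lem:threads} it does not project to $\nu$, so it has zero entropy. Also $\{a^\infty\}\times Q\subset X_\res$. This proves (i).

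A point of $T$ which contains $o$ contains arbitrarily long runs of $a$, so it is not periodic. Thus periodic points are not dense in the support of any measure of maximal entropy. They are dense in every coded shift, in particular in $X$ and in the support $X(\cG')$ of a $\cG'$-Bernoulli measure. This completes the proof of (ii).
\end{proof}

\section{Unambiguous Recoding of Invariant Measures}\label{sec:recode}

We prove Theorem C by way of a condition which does not mention generators. A \emph{local test} for a subshift $X$ is a function $r:\cA^\bZ\to\bN_0\cup\{\infty\}$ with two properties:
\begin{enumerate}
\item[(T1)] whether $r(x)\le n$ depends only on $x[-n,n]$;
\item[(T2)] if $r(\sigma^jx)<\infty$ for all $j\in\bZ$, then $x\in X$.
\end{enumerate}
A measure \emph{passes} the test if, for almost every $x$, the numbers $r(\sigma^jx)$ are all finite and are $o(|j|)$ as $|j|\to\infty$.

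\begin{theorem}\label{thm:recode}
For an ergodic measure $\mu$ on a subshift $X$ the following are equivalent:
\begin{enumerate}
\item[(a)] $\mu(X_\den(\cG))=1$ for some $\cG$ with $X(\cG)\subset X$;
\item[(b)] $\mu$ passes a local test for $X$;
\item[(c)] $\mu(X_\con(\cG'))=1$ for some uniquely representing $\cG'$ with $X(\cG')\subset X$.
\end{enumerate}
\end{theorem}

Theorem C is the implication (a)$\Rightarrow$(c), and (c)$\Rightarrow$(a) follows from Lemma \ref{lem:dense}. The difficulty in (a)$\Rightarrow$(b) is that parsings of overlapping windows need not share a cut. We force them to meet by a counting argument. The first lemma below uses this to glue local parsings. The second produces the parsings from conditionally independent lifts of $\mu$, a device familiar from \cite{PQS}.

Fix $\cG$, a clopen set $A\subset\cA^\bZ$, a number $0<\delta\le1/2$, and integers $N\ge1$ and $K>2N/\delta$. Call $j$ an \emph{anchor} of $x$ if $\sigma^jx\in A$. We say that an interval $[a,b)$ is \emph{certified} in $x$ if there is a nonempty finite family $\mathcal F$ of chains of $x$, all contained in $[a,b)$ and all meeting $[a,a+N)$, such that for every $n$ with $N\le n\le b-a$:
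\begin{enumerate}
\item[(L)] at most $\delta n$ anchors in $[a,a+n)$ belong to no chain of $\mathcal F$;
\item[(R)] each chain of $\mathcal F$ contains at least $2\delta n$ anchors in $[b-n,b)$.
\end{enumerate}
If $A$ depends on the coordinates in $[-\rho,\rho]$, this is a property of $x[a-\rho,b+\rho)$. Let $r(x)$ be the least $n$ for which there is a certified interval $[a,b)$ with $a\le-K$, $b\ge K$ and $[a-\rho,b+\rho)\subset[-n,n]$. If there is no such $n$, put $r(x)=\infty$.

\begin{lemma}\label{lem:glue}
The function $r$ is a local test for $X(\cG)$.
\end{lemma}
\begin{proof}
Property (T1) is clear. Suppose that $r(\sigma^jx)<\infty$ for all $j$, and fix $s\in\bZ$. Let $\Theta$ be the set of $j$ such that $x[i,j)\in\cG^*$ for some $i\le\min\{s,j\}$. Then $\Theta\supset(-\infty,s]$. If a point of a chain lies in $\Theta$, then so do all later points of that chain. It suffices to show that $\Theta$ is unbounded above, for then every word $x[s,t)$ is a subword of a word in $\cG^*$.

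Let $\Theta'$ be the union of $(-\infty,s]$ and the set of anchors in $\Theta$. Call $b\ge s$ \emph{good} if
\[
|\Theta'\cap[b-n,b)|\ge2\delta n\qquad\text{for all }n\ge N.
\]
The integer $s$ is good. Given a good $b$, choose a certified interval $[a,b')$ with $a\le b-K$ and $b'\ge b+K$, and let $\mathcal F$ be its family of chains. We show that $b'$ is good. There are then arbitrarily large good integers, which proves the lemma.

We first find $\gamma\in\mathcal F$ and $z\in\gamma\cap\Theta$ with $z\le b-N$. If $a\le s-N$, take any $\gamma$ and any $z\in\gamma\cap[a,a+N)$. Otherwise put $n=b-a\ge K$. The set $\Theta'\cap[a,b)$ has at least $2\delta n$ elements. At most $N$ of them are $\le s$, and at most $N$ exceed $b-N$. The others are anchors in $\Theta$, and by (L) at most $\delta n$ of them belong to no chain of $\mathcal F$. Since $\delta n>2N$, an element $z$ remains.

All anchors of $\gamma$ from $z$ on lie in $\Theta'$. Let $t\le b'-N$. If $t\ge z$, then (R) gives $|\Theta'\cap[t,b')|\ge2\delta(b'-t)$. If $t<z$, then $b-t>N$, so $|\Theta'\cap[t,b)|\ge2\delta(b-t)$ because $b$ is good. In addition $|\Theta'\cap[b,b')|\ge2\delta(b'-b)$ by (R). Adding these two inequalities shows that $b'$ is good.
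\end{proof}

\begin{lemma}\label{lem:pass}
If $\mu$ is ergodic and $\mu(X_\den(\cG))=1$, then $A$, $\delta$, $N$ and $K$ can be chosen so that $\mu$ passes the test $r$.
\end{lemma}
\begin{proof}
Take $\nu$ from Lemma \ref{lem:lift}. Put $\theta=\nu(0\in C)$ and $\delta=\theta/3$. Let $\nu_x$ be the conditional distribution of $C$ given $x$, let $f(x)=\nu_x(0\in C)$, and let $S=\{f>0\}$. Choose a clopen set $A$ and an integer $D\geq1$ with
\[
\mu(A\triangle S)<\theta/8\qquad\text{and}\qquad\int_S(1-f)^D\,d\mu<\theta/8.
\]
Then
\begin{equation}\label{eq:R}
\nu(x\in A,\ 0\in C)=\int_Af\,d\mu>7\theta/8>2\delta.
\end{equation}

Draw $x$ according to $\mu$, and then draw $C_1,\dots,C_D$ independently according to $\nu_x$. This defines an invariant measure on tuples $(x,C_1,\dots,C_D)$. It gives the event $\{x\in A,\ 0\notin\bigcup_kC_k\}$ probability $\int_A(1-f)^Dd\mu<\theta/4$. As $\nu$ is ergodic, each pair $(x,C_k)$ has distribution $\nu$ under almost every ergodic component. So there is an ergodic measure $\lambda$ with these marginals and with
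\begin{equation}\label{eq:L}
\lambda\Big(x\in A,\ 0\notin\bigcup_kC_k\Big)<\delta.
\end{equation}

Let $G$ be the set of tuples with the following properties. Each $C_k$ meets $[0,N)$. For all $n\ge N$, at most $\delta n$ anchors in $[0,n)$ lie outside $\bigcup_kC_k$, and each $C_k$ contains at least $2\delta n$ anchors in $[-n,0)$. By \eqref{eq:R}, \eqref{eq:L} and the ergodic theorem, $\lambda(G)>0$ when $N$ is large. Fix such an $N$ and any $K>2N/\delta$.

If the orbit of a tuple visits $G$ at times $a$ and $b\ge a+N$, then the chains $C_k\cap[a,b)$ certify $[a,b)$. Almost surely the visits to $G$ have positive density in both directions. Hence the last visit $a\le j-K$ and the first visit $b\ge j+K$ exist and satisfy $b-a=o(|j|)$. Since $r(\sigma^jx)\le b-a+\rho$, the measure $\mu$ passes the test.
\end{proof}

It remains to prove (b)$\Rightarrow$(c). We cut at positions across which the tests do not communicate. These play the role of the break points in regeneration arguments such as \cite{Ku}.

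\begin{proof}[Proof of Theorem \ref{thm:recode}]
Lemmas \ref{lem:glue} and \ref{lem:pass} give (a)$\Rightarrow$(b). Now let $\mu$ pass a local test $r$ for $X$. Put
\[
I_j(x)=[\,j-r(\sigma^jx),\ j+r(\sigma^jx)\,].
\]
By (T1), if $I_j(x)$ is finite and $y$ agrees with $x$ on it, then $I_j(y)=I_j(x)$.

Given words $W^-,W^+$ of the same length $n\geq1$, put $W=W^-W^+$. Call $i$ a \emph{break} of $x$ if $x[i-n,i+n)=W$ and
\[
I_j(x)\subset(-\infty,i+n)\ \text{ for all }j<i,\qquad I_j(x)\subset[i-n,\infty)\ \text{ for all }j\ge i.
\]
Since $r(\sigma^jx)=o(|j|)$, for almost every $x$ these inclusions hold at $i=0$ for some $n$. We may therefore fix $n$ and $W$ so that $0$ is a break with positive probability. By ergodicity, the breaks of almost every point are unbounded in both directions.

Let $\mathcal M$ be the set of nonempty words $w$ with the following properties. The word $W^-wW^+$ begins and ends with $W$. Moreover, for one, and hence every, $y$ with $y[-n,|w|+n)=W^-wW^+$,
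\[
I_j(y)\subset[-n,|w|+n)\qquad\text{for }0\le j<|w|.
\]
If $w,w'\in\mathcal M$, then $W^-ww'W^+$ begins with $W^-wW^+$ and ends with $W^-w'W^+$. Hence $\mathcal M$ is closed under concatenation. Let $\cG'$ be the set of words of $\mathcal M$ which are not concatenations of two words of $\mathcal M$. Every word of $\mathcal M$ lies in $(\cG')^*$. We need two observations.

First, if $i<i'$ are breaks of $x$, then $x[i,i')\in\mathcal M$. This is immediate from the definitions. It follows that $\mu(X_\con(\cG'))=1$.

Second, every cut of a $\cG'$-representation $C$ of $x$ is a break. Indeed, the words between cuts lie in $\mathcal M$, and a word of $\mathcal M$ of length at least $n$ begins with $W^+$ and ends with $W^-$. So $x[i-n,i+n)=W$ for all $i\in C$. The definition of $\mathcal M$ now gives $I_j(x)\subset[i-n,i'+n)$ whenever $i\le j<i'$ and $i,i'\in C$. This proves the observation. It also shows that all $I_j(x)$ are finite, so $x\in X$ by (T2). Thus $X(\cG')\subset X$.

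If a break lay strictly between two consecutive cuts of $C$, the two observations would split a word of $\cG'$ into two words of $\mathcal M$. Therefore $C$ is the set of all breaks of $x$, and $\cG'$ is uniquely representing.
\end{proof}

\section{Uniqueness and Structure of Equilibrium States}\label{sec:eq}

Let $\phi$ be a potential on $X$ with the Bowen property and constant $V$. Subtracting a constant, we assume $P_\top(\phi)=0$. For $w\in\cL(X)$ and $\cD\subset\cL(X)$ put
\[
\Lambda(w)=\exp\inf_{[w]}S_{|w|}\phi,\qquad\Lambda(\cD)=\sum_{w\in\cD}\Lambda(w),
\]
where the empty word has weight $1$. If $uv\in\cL(X)$, then
\begin{equation}\label{eq:mult}
\Lambda(u)\Lambda(v)\le\Lambda(uv)\le e^{2V}\Lambda(u)\Lambda(v).
\end{equation}
For every generating set $\cH$ with $X(\cH)\subset X$ we have
\begin{equation}\label{eq:upper}
\Lambda(\cH^*\cap\cA^n)\le1\qquad\text{for all }n.
\end{equation}
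Indeed, by \eqref{eq:mult} the $k$-th power of the left side is at most $\Lambda(\cL_{nk}(X))$, which is subexponential in $k$.

The next lemma combines the inducing scheme of \cite{KSW} with Bowen's argument \cite{Bo}. For $\phi=0$ it is contained in \cite[Section 5]{KSW}.

\begin{lemma}\label{lem:gibbs}
Let $\cH$ be uniquely representing with $X(\cH)\subset X$, and let $\mu$ be an ergodic equilibrium state carried by $X_\con(\cH)$. Put $E=\bigcup_{g\in\cH}\llb g\rrb$. Then $1/\mu(E)=\sum_g|g|\mu(\llb g\rrb)/\mu(E)$, and every $\cH$-cylinder satisfies
\[
e^{-2V}\Lambda(w)\le\mu(\llb w\rrb)/\mu(E)\le e^{5V}\Lambda(w).
\]
\end{lemma}
\begin{proof}
The set $E$ is Borel. Its first return map is Borel conjugate to the shift on $\cH^\bZ$, and the return time is the length of the current generator \cite[Sections 4 and 5]{KSW}. Let $\hat\mu$ be the ergodic measure on $\cH^\bZ$ corresponding to $\mu|_E/\mu(E)$. The first assertion is Kac's formula. Unique representation implies unique decipherability, so we may identify the set $\cH^k$ of concatenations of $k$ generators with the cylinders of length $k$ in $\cH^\bZ$.

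We claim that $\Lambda(\cH^k)\le1$. Otherwise some finite $H\subset\cH^k$ has $\Lambda(H)>1$. If $L$ is the maximal length of its words, \eqref{eq:mult} and \eqref{eq:upper} give $\Lambda(H)^j\le\Lambda(H^j)\le jL$ for all $j$. This is impossible.

The generator length is $\hat\mu$-integrable and there are at most $|\cA|^n$ generators of length $n$. So the partition of $\cH^\bZ$ by the zeroth coordinate has finite entropy. Let $\psi$ be the induced potential. Abramov's formula gives $h(\hat\mu)+\int\psi\,d\hat\mu=0$. Hence
\[
-\sum_{w\in\cH^k}\hat\mu(w)\log\hat\mu(w)\ge kh(\hat\mu)=-\int S_k\psi\,d\hat\mu\ge-\sum_{w\in\cH^k}\hat\mu(w)\log\Lambda(w)-V,
\]
that is,
\begin{equation}\label{eq:KL}
\sum_{w\in\cH^k}\hat\mu(w)\log\frac{\hat\mu(w)}{\Lambda(w)}\le V\qquad\text{for all }k.
\end{equation}
By Jensen's inequality, $\Lambda(\cH^k)\ge e^{-V}$.

Give $\cH^k$ the probability distribution proportional to $\Lambda$. By \eqref{eq:mult} and $e^{-V}\le\Lambda(\cH^j)\le1$, the probability of seeing $w\in\cH^l$ in any $l$ prescribed consecutive places lies between $e^{-2V}\Lambda(w)$ and $e^{5V}\Lambda(w)$. Average over the places and let $k\to\infty$ along a subsequence. No mass is lost, because $\Lambda(\cH)\le1$. We obtain an invariant probability measure $m$ on $\cH^\bZ$ with
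\[
e^{-2V}\Lambda(w)\le m(w)\le e^{5V}\Lambda(w).
\]
Summing over the intermediate generators gives $m(U\cap\sigma^{-j}U')\ge e^{-13V}m(U)m(U')$ for cylinders $U,U'$ and all large $j$. So $m$ is ergodic.

If $\hat\mu\ne m$, the ergodic theorem provides sets $\cD_k\subset\cH^k$ with $\hat\mu(\cD_k)\to1$ and $m(\cD_k)\to0$. Then $\Lambda(\cD_k)\to0$. By the log-sum inequality the left side of \eqref{eq:KL} is at least $\hat\mu(\cD_k)\log(\hat\mu(\cD_k)/\Lambda(\cD_k))-1/e$, which tends to infinity. Therefore $\hat\mu=m$.
\end{proof}

Different measures may require different recodings. To compare them we return to the original generating set. Given a word $u$ and $\epsilon>0$, call a nonempty word \emph{$\mu$-typical} if the frequency of $u$ in it is within $\epsilon$ of $\mu([u])$.

\begin{lemma}\label{lem:many}
Let $X=X(\cG)$ and let $\mu$ be an ergodic equilibrium state carried by $X_\den(\cG)$. For any $u$ and $\epsilon$ there are $K\in\bN$ and $\cD\subset\cG^*\cap\cL(\operatorname{supp}\mu)$ such that all prefixes and suffixes of length at least $K$ of words in $\cD$ are $\mu$-typical, and
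\[
\liminf_{N\to\infty}\frac1N\Lambda(\{w\in\cD:|w|\le N\})>0.
\]
\end{lemma}
\begin{proof}
Take $\nu$ from Lemma \ref{lem:lift} and $\cG'$ from Theorem C. Let $G$ be the set of $(x,C)\in\Omega$ with the following properties:
\begin{itemize}
\item $x\in\operatorname{supp}\mu$ and $0\in C$;
\item $x$ has a $\cG'$-representation with cuts in both $[-K,0]$ and $[0,K]$;
\item $x[-l,0)$ and $x[0,l)$ are $\mu$-typical for all $l\ge K$.
\end{itemize}
For large $K$ we have $\nu(G)>0$. For $n>2K$ let $\cD_n$ be the set of words $x[0,n)$ with $(x,C)\in G\cap\sigma^{-n}G$, and put $\cD=\bigcup_n\cD_n$. Only the lower bound remains to be proved.

If $(x,C)\in G\cap\sigma^{-n}G$ and $x[0,n)=w$, then $\sigma^ix$ lies in the $\cG'$-cylinder $\llb w[i,j)\rrb$ for some $i\in[0,K]$ and $j\in[n-K,n]$. By Lemma \ref{lem:gibbs}, such a cylinder has measure at most $e^{5V+2K\|\phi\|_\infty}\Lambda(w)$. Thus
\[
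\nu(G\cap\sigma^{-n}G)\le(K+1)^2e^{5V+2K\|\phi\|_\infty}\Lambda(\cD_n).
\]
The Ces\`aro means of the left side converge to $\nu(G)^2$.
\end{proof}

\begin{lemma}\label{lem:unique}
Let $\cG_1,\cG_2$ be generating sets of $X$, and suppose that $\cG_1^*\,z\,\cG_2^*\,z'\subset\cG_1^*$ for some words $z,z'$. For $i=1,2$ let $\mu_i$ be an ergodic equilibrium state carried by $X_\den(\cG_i)$. Then $\mu_1=\mu_2$, and this measure has full support.
\end{lemma}
\begin{proof}
Suppose that $\mu_1([u])\ne\mu_2([u])$. Choose $\epsilon$ so small that no word is typical for both measures. Lemma \ref{lem:many} gives sets $\cD^1,\cD^2$, and we let $K$ be the larger of the two constants.

The map $(w_1,w_2)\mapsto w_1zw_2z'$ from $\cD^1\times\cD^2$ to $\cG_1^*$ is at most $(K+|z|)$-to-one. Indeed, suppose that $w_1zw_2=w_1'zw_2'$ and $|w_1'|\ge|w_1|+|z|+K$. Then $w_1'=w_1zv$, where $v$ has length at least $K$ and is both a suffix of $w_1'$ and a prefix of $w_2$. So $v$ would be typical for both measures.

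By \eqref{eq:mult} and Lemma \ref{lem:many}, the words of $\cG_1^*$ of length at most $2N+|zz'|$ therefore have total weight at least a positive constant times $N^2$, for large $N$. This contradicts \eqref{eq:upper}. Hence $\mu_1=\mu_2$.

Now suppose that $\mu_1([u])=0$ for some $u\in\cG_1^*$, and take $\cD$ from Lemma \ref{lem:many} for $\mu_1$ and $\cG_1$. No word of $\cD$ contains $u$. So the map $(w_1,w_2)\mapsto w_1uw_2$ from $\cD\times\cD$ to $\cG_1^*$ is at most $|u|$-to-one, and we reach the same contradiction. Since every word of $X$ is a subword of a word in $\cG_1^*$, the support of $\mu_1$ is $X$.
\end{proof}

We obtain the following form of Theorem B, which needs no gap.

\begin{theorem}\label{thm:eq}
Let $X=X(\cG)$ and let $\phi$ have the Bowen property. At most one equilibrium state of $\phi$ is carried by $X_\den$. If there is one, it has full support and satisfies the estimate of Theorem B(ii) for a uniquely representing generating set $\cG'$ of $X$. If $\phi=0$, it is $\cG'$-Bernoulli with $p_g=\exp(-|g|h_\top(X))$.
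\end{theorem}
\begin{proof}
Apply Lemma \ref{lem:unique} with $\cG_1=\cG_2=\cG$ and empty $z,z'$. Together with the ergodic decomposition, it shows that there is at most one such measure $\mu$, and that $\mu$ is ergodic and fully supported. Take $\cG'$ from Theorem C, or $\cG'=\cG$ if $\cG$ is uniquely representing. The closed set $X(\cG')\subset X$ has full measure, so it equals $X$. The estimate follows from Lemma \ref{lem:gibbs}. For $\phi=0$ we have $V=0$ and $\Lambda(w)=\exp(-|w|h_\top(X))$ after normalization, so that lemma gives the stated formula.
\end{proof}

\begin{proof}[Proof of Theorem B]
If $P_\den(\phi)>P_\spa(\phi)$, then every ergodic equilibrium state is carried by $X_\den$. Hence so is every equilibrium state, and Theorem \ref{thm:eq} applies.
\end{proof}

\begin{proof}[Proof of the Corollary]
In cases (a) and (b), Lemma \ref{lem:dense} shows that every ergodic equilibrium state is carried by $X_\den$.

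Let $\Phi:X\to Y$ be a factor map, given by a sliding block code of radius $R\ge1$. We also apply $\Phi$ to words, which it shortens by $2R$. For $u,v\in\cA^R$ let $M_{u,v}$ be the set of words in $\cG^*$ which begin with $v$ and end with $u$. If $M_{u,v}$ is nonempty, then
\[
\cG_{u,v}=\{\Phi(uwv):w\in M_{u,v}\}
\]
is closed under concatenation and generates $Y$. Let $w_0\in M_{u,v}$ and $w_0'\in M_{u',v'}$. The words $z=\Phi(uw_0w_0'v')$ and $z'=\Phi(u'w_0'w_0v)$ satisfy $\cG_{u,v}^*\,z\,\cG_{u',v'}^*\,z'\subset\cG_{u,v}^*$.

An ergodic measure of maximal entropy of $Y$ is the image of an ergodic measure $\mu$ on $X$. Since $h_\sigma(\mu)\ge h_\top(Y)>h_\spa(X)$, we have $\mu(X_\den)=1$. Take $\nu$ from Lemma \ref{lem:lift}, and choose $u,v$ with $\nu(0\in C,\ x[-R,R)=uv)>0$. For a typical pair $(x,C)$, the points $i\in C$ with $x[i-R,i+R)=uv$ have positive density in both directions. A maximal $R$-separated subset of them is a $\cG_{u,v}$-representation of $\Phi(x)$ with positive upper density.

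So each ergodic measure of maximal entropy of $Y$ is carried by the dense set of some $\cG_{u,v}$. These measures coincide by Lemma \ref{lem:unique}, and Theorem \ref{thm:eq} gives the formula.
\end{proof}

\section{A Coded Shift Beyond the Earlier Criteria}\label{sec:example}

We prove Theorem D by imposing the parity rule of the even shift on long blocks of almost maximal entropy. The nesting of generators is modeled on the Dyck shift and on the construction in \cite[Theorem C]{KSW}.

Let $\cA=\{0,1,\langle,\rangle\}$ and $q\in\{1,2\}$. Theorem D uses $q=2$, and the case $q=1$ is needed only for the final remark. Put $\cG_0=\{0,1\}$ and $\ell_0=1$. Given the finite prefix code $\cG_{k-1}$, define $h_{k-1}$ by $\sum_{g\in\cG_{k-1}}e^{-|g|h_{k-1}}=1$. We choose $n_k\ge k^2$ with $\ell_k=n_k+2k+2>\ell_{k-1}$, and a set $W_k\subset\cG_{k-1}^*$ of words of length $n_k$, such that:
\begin{enumerate}
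\item[(W1)] in the factorization of each word of $W_k$, the generators $0$ and $1$ occupy at least half of the positions;
\item[(W2)] $|W_k|=\lceil\exp(n_k(h_{k-1}-2^{-k}))\rceil$;
\item[(W3)] $q\ell_k\big(|W_k|e^{-\ell_kh_{k-1}}\big)^q<2^{-k-2}$.
\end{enumerate}
A \emph{$k$-block} is a word $\langle\,0^kw\,0^k\rangle$ with $w\in W_k$. It has length $\ell_k$. Let $\cG_k$ consist of $\cG_{k-1}$ and all concatenations of $q$ $k$-blocks. The first bracket of a block is matched with its last, so $\cG_k$ is again a prefix code.

These choices are possible. For large $n_k$, (W2) implies (W3). Next, concatenate generators from $\cG_{k-1}$ independently, with probabilities $e^{-|g|h_{k-1}}$. By (W3) at the earlier stages and the law of large numbers, the generators other than $0$ and $1$ occupy an asymptotic proportion less than $1/4$ of the positions. By the renewal theorem, the probability of a cut at $n$ has a positive limit. So for large $n$ the number of words of length $n$ satisfying (W1) is at least a positive constant times $e^{nh_{k-1}}$, which leaves room for (W2).

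Put $\cG=\bigcup_k\cG_k$ and $X=X(\cG)$. The following facts hold in concatenations of generators, and hence in all points of $X$. Two occurrences of blocks are nested or disjoint. A bracket $\langle$ which is not followed by $0^\infty$ opens a block, since the adjacent run of zeros bounds its level, and symmetrically for $\rangle$. Finally, if $q=2$, then
\begin{equation}\label{eq:parity}
\text{every finite maximal run of adjacent $k$-blocks has an even number of blocks.}
\end{equation}

\begin{lemma}\label{lem:nores}
Every invariant measure on $X$ is carried by $X_\den$, and every point has at most $q$ representations. Moreover, $\ell_k^{-1}\log|W_k|\to h_\top(X)$.
\end{lemma}
\begin{proof}
Let $\mu$ be ergodic. By Poincar\'e recurrence, almost surely every bracket opens or closes a block. By (W1), at least half of the positions of a $k$-block lie in no smaller block. By invariance,
\[
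\mu(\text{$0$ lies in a $k$-block})\le2\,\mu(\text{the smallest block containing $0$ is a $k$-block}).
\]
The events on the right are disjoint for different $k$. By the Borel--Cantelli lemma, almost surely each position lies in only finitely many blocks. So almost every point is a concatenation of letters $0,1$ and maximal blocks. When $q=2$, these blocks can be paired by \eqref{eq:parity}. Thus $\mu(X_\con)=1$.

In any representation, the blocks forming the generators are exactly the maximal blocks. Their pairing is determined unless the point is a bi-infinite run of $k$-blocks, in which case there are two pairings. Lemma \ref{lem:dense} now gives $\mu(X_\den)=1$.

Let $h_\infty=\lim_kh_k$, an increasing limit. By (W2), $\ell_k^{-1}\log|W_k|\to h_\infty$. Since $k$-blocks can be concatenated freely, $h_\infty\le h_\top(X)$. We also have $\sum_{g\in\cG}e^{-|g|h_\infty}\le1$. If $h_\top(X)>h_\infty$, then $\sum_{w\in\cG^*}e^{-|w|h_\top(X)}$ would converge. This contradicts Lemma \ref{lem:many} for a measure of maximal entropy.
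\end{proof}

\begin{proof}[Proof of Theorem D]
Let $q=2$. Lemma \ref{lem:nores} gives (i). Let $\mu_k$ be the ergodic measure obtained by concatenating independent, uniformly distributed $k$-blocks with a uniformly distributed offset. Then $h_\sigma(\mu_k)=\ell_k^{-1}\log|W_k|\to h_\top(X)$. To prove (ii) it suffices to show that
\begin{equation}\label{eq:notcarried}
\mu_k(X_\con(\cG'))=0\quad\text{for every uniquely representing $\cG'$ with $X(\cG')=X$.}
\end{equation}

Suppose not, and write $\ell=\ell_k$. There is a $k$-block $\beta=\beta'\beta''$ such that the event
\[
F=\{0\text{ is a $\cG'$-cut of $x$, and }x[-|\beta'|,|\beta''|)=\beta\}
\]
has positive $\mu_k$-measure. On the set of points whose $k$-blocks start at the positions $-|\beta'|+\ell\bZ$, the map $\sigma^\ell$ is a Bernoulli shift. Hence $\mu_k(F\cap\sigma^{-j\ell}F)>0$ for some odd $j\ge3$. The representation is unique, so the cuts at $0$ and $j\ell$ belong to the same representation. This yields a word
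\[
w=\beta''\beta_1\cdots\beta_{j-1}\beta'\in(\cG')^*,
\]
where the $\beta_i$ are $k$-blocks.

Since $X(\cG')=X$, some $v\in(\cG')^*$ contains $1^\ell$, a word which cannot occur in a run of $k$-blocks. The points $\cdots vv\,w\,vv\cdots$ and $\cdots vv\,ww\,vv\cdots$ both lie in $X$. In each of them the maximal run of $k$-blocks through $\beta_1$ is finite. The second run has exactly $j$ more blocks than the first. This contradicts \eqref{eq:parity} and proves \eqref{eq:notcarried}.

For (iii), suppose that some $u\in\cL(X)$ is not a subword of any word of a generating set $\cG'$ of $X$. A standard minimality argument then produces a synchronizing word. For $v\in\cL(X)$ ending with $u$, let $J(v)$ be the set of suffixes $u'$ of $u$ such that $v=v'u'$ with $v'$ a suffix of a word in $(\cG')^*$. Every occurrence of $u$ in a concatenation contains a cut. So $vw\in\cL(X)$ if and only if $u'w$ is a prefix of a word in $(\cG')^*$ for some $u'\in J(v)$. Also $J(zv)\subset J(v)$. Choose $v$ with $|J(v)|$ minimal. Then $zv,vw\in\cL(X)$ implies $zvw\in\cL(X)$.

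Let $\cG''$ be the set of words $g$ such that $gv\in\cL(X)$ begins with $v$ and contains $v$ exactly twice. It generates $X$, and the cuts of any $\cG''$-representation are precisely the starting positions of the occurrences of $v$. Thus $\cG''$ is uniquely representing, and $X_\con(\cG'')$ carries every ergodic measure on $X$ which charges $[v]$. By upper semicontinuity of entropy and Theorem \ref{thm:eq}, the measures $\mu_k$ converge to the fully supported measure $\mu_{\max}$. So $\mu_k([v])>0$ for large $k$, contradicting \eqref{eq:notcarried}.
\end{proof}

\begin{remark}
Kucherenko, L\'opez and Wolf note after \cite[Theorem B]{KLW} that it is not known whether a uniquely representing $\cG$ with $h_\con(X)>h_\res(X)$ always satisfies
\[
\sup_n\frac1n\log|\cG\cap\cA^n|<h_\top(X).
\]
It does not. For $q=1$, Lemma \ref{lem:nores} shows that $\cG$ is uniquely representing, that $X_\res$ carries no invariant measure, and that $\ell_k^{-1}\log|\cG\cap\cA^{\ell_k}|\to h_\top(X)$.
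\end{remark}

\begin{thebibliography}{99}

\bibitem{BPR} M.-P. B\'eal, D. Perrin and A. Restivo, \emph{Unambiguously coded shifts}, European J. Combin. (2024); arXiv:2103.01012.

\bibitem{BH} F. Blanchard and G. Hansel, \emph{Syst\`emes cod\'es}, Theoret. Comput. Sci. {\bf 44} (1986), 17--49.

\bibitem{Bo} R. Bowen, \emph{Some systems with unique equilibrium states}, Math. Systems Theory {\bf 8} (1974), 193--202.

\bibitem{Bu} J. Buzzi, \emph{The degree of Bowen factors and injective codings of diffeomorphisms}, J. Mod. Dyn. {\bf 16} (2020), 1--36.

\bibitem{Cl} V. Climenhaga, \emph{Specification and towers in shift spaces}, Comm. Math. Phys. {\bf 364} (2018), 441--504.

\bibitem{CT1} V. Climenhaga and D. Thompson, \emph{Intrinsic ergodicity beyond specification: $\beta$-shifts, $S$-gap shifts, and their factors}, Israel J. Math. {\bf 192} (2012), 785--817.

\bibitem{CT2} V. Climenhaga and D. Thompson, \emph{Equilibrium states beyond specification and the Bowen property}, J. London Math. Soc. {\bf 87} (2013), 401--427.

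\bibitem{FF} D. Fiebig and U. Fiebig, \emph{Covers for coded systems}, in Symbolic Dynamics and its Applications, Contemp. Math., Amer. Math. Soc., 1992.

\bibitem{He} C. E. Hedges, \emph{Finite-core exhaustion and the failure of strict sequential-pressure approximation in coded shifts}, arXiv:2609.09406.

\bibitem{KLW} T. Kucherenko, M. L\'opez and C. Wolf, \emph{Computability of $\mathcal G$-Bernoulli measures and measures of maximal entropy on coded shift spaces}, arXiv:2601.15548.

\bibitem{KSW} T. Kucherenko, M. Schmoll and C. Wolf, \emph{Ergodic theory on coded shift spaces}, Adv. Math. {\bf 457} (2024), Paper No. 109913.

\bibitem{Ku} T. Kuczek, \emph{The central limit theorem for the right edge of supercritical oriented percolation}, Ann. Probab. {\bf 17} (1989), 1322--1332.

\bibitem{Pa} R. Pavlov, \emph{On entropy and intrinsic ergodicity of coded subshifts}, Proc. Amer. Math. Soc. {\bf 148} (2020), 4717--4731.

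\bibitem{PQS} K. Petersen, A. Quas and S. Shin, \emph{Measures of maximal relative entropy}, Ergodic Theory Dynam. Systems {\bf 23} (2003), 207--223.

\bibitem{Wa} P. Walters, \emph{An Introduction to Ergodic Theory}, Graduate Texts in Mathematics {\bf 79}, Springer, 1982.

\end{thebibliography}

\end{document}
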